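# Optimal approximation exponents for adjustable robust optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider adjustable robust linear programs with $m$ uncertain demands. Decision rules achieve approximation ratio $O(\sqrt m)$ in general and $O(m^{(p-1)/p^2})$ on $\ell_p$-balls, while the known hardness of approximation is only logarithmic. We prove that both exponents are optimal among all polynomial-time algorithms, assuming the Exponential Time Hypothesis (ETH). For budgeted, packing and permutation-invariant uncertainty sets, in contrast, $\sqrt m$ can be beaten. We give an $\tilde O(m^{1/3})$-approximation for two-stage problems with arbitrary constraint matrices, and prove that it is optimal up to logarithmic factors under randomized ETH. The same methods show that the optimal exponent for maximizing the Euclidean norm over a polytope is $1/4$.

## 1. Introduction

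### 1.1 The problem

We use the model in which Thomä, Schiffer and Wiesemann [TSW, Section 5] prove their approximation guarantees:

$$
\mathrm{OPT}=\min\Big\{c^\top x_0:\ \sum_{t=0}^T A_t\,x_t(\xi_1,\dots,\xi_t)\ge D\xi+d\quad\forall\xi\in U\Big\}.\tag{M}
$$

The set $U\subset\mathbb R^m_+$ is compact and convex, $D,d\ge0$, and the matrices $A_t$ are arbitrary. The scenario $\xi$ is revealed in blocks $\xi_1,\dots,\xi_T$. The case $T=1$ is the *two-stage* problem.

We assume that the data are rational and that OPT is finite. We write $s\ge\max(m,2)$ for a bound on the number of variables and constraints, and $\tilde O$ hides powers of $\log s$. An $\alpha$-approximation returns a feasible policy, computable in polynomial time, with $c^\top x_0\le\alpha\,\mathrm{OPT}$.

Much of the literature treats the standard form

$$
\min_{x\ge0}\ c^\top x+\max_{\xi\in U}\ \min\{f^\top y:\ Ax+By\ge\xi,\ y\ge0\},\qquad A,c,f\ge0.\tag{S}
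$$

It becomes an instance of (M) when a bound on $f^\top y$ is added to the first-stage decision.

A *packing polytope* is a bounded set given as $\{\xi\ge0:R\xi\le\mathbf 1\}$ with $R\ge0$. An example is the *budget set* $U_k=\{\xi\in[0,1]^m:\sum_i\xi_i\le k\}$. By the *$\ell_p$-ball* we mean $\{\xi\ge0:\|\xi\|_p\le1\}$.

### 1.2 Previous results

Bertsimas and Goyal [BG] proved that affine policies give an $O(\sqrt m)$-approximation for (S), and that this exponent is tight for affine policies. Ben-Tal, El Housni and Goyal [BEG] obtained $O(m^{(p-1)/p^2})$ on $\ell_p$-balls with piecewise affine policies. For budget sets the known ratio is $O(\min\{k,m/k\})$ [BB, BEG], which can be as large as $\sqrt m$.

Thomä, Walther and Schiffer [TWS] extended these bounds to (M). The lifted policies of [TSW, Proposition 5] also attain them, and that paper describes them as the tightest a priori bounds known. Polylogarithmic ratios are known for (S) when both $B\ge0$ and $U$ is packing [EG, EFG].

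To my knowledge, the best lower bound against general algorithms is the nearly logarithmic one of Feige, Jain, Mahdian and Mirrokni [FJMM]. It was therefore open whether the polynomial losses come from the decision rules or from the problem itself.

### 1.3 New results

ETH [IP] states that, for some $\delta>0$, 3SAT on $n$ variables has no $O(2^{\delta n})$-time algorithm. Randomized ETH makes the same statement for bounded-error algorithms. All our lower bounds hold already for estimating OPT in two-stage problems.

**Theorem 1 (the known decision rules are optimal).** Assume ETH and fix $\varepsilon>0$. No polynomial-time algorithm approximates (S)

- **(a)** within $m^{1/2-\varepsilon}$, when $U$ is a polytope given by inequalities in $\mathbb R^m$; or
- **(b)** within $m^{(p-1)/p^2-\varepsilon}$, when $U$ is the $\ell_p$-ball, for any fixed $p\in(1,\infty)$.

**Theorem 2 (beating $\sqrt m$).** For two-stage problems, an algorithm that is always correct and runs in expected polynomial time achieves the following ratios.

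- **(a)** $O(m^{1/3}\log^2s)$ for (M), when $U$ is a packing polytope.
- **(b)** $O(m^{1/3}\log^2s)$ for (S) with $B\ge0$, when $U$ is any polytope, possibly given as a projection.
- **(c)** $O(m^{1/3}\log^3s)$ for (M), when $U$ is down-closed and permutation invariant. Here the numbers $\gamma_k=\max\{\gamma:\gamma\mathbf 1_{[k]}\in U\}$ are given, up to a constant factor.

For general $T$, case (a) admits the ratio $O(T^{2/3}m^{1/3}\log^2s)$.

**Theorem 3 (the cube root is optimal).** Under randomized ETH, no polynomial-time algorithm achieves ratio $m^{1/3}/\log^5m$ for all large $m$, in any of the three cases of Theorem 2. In cases (a) and (c) this holds for budget sets.

Thus the two-stage exponents are as follows.

| Setting | Previous algorithm | Optimal exponent |
|---|---|---|
| Arbitrary polytope $U$ | $m^{1/2}$ | $1/2$ |
| $\ell_p$-ball | $m^{(p-1)/p^2}$ | $(p-1)/p^2$ |
| Budget, packing or permutation-invariant $U$ | $m^{1/2}$ | $1/3$ |
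| (S) with $B\ge0$, any projected polytope $U$ | $m^{1/2}$ | $1/3$ |

The proofs also settle a classical problem of computational convexity. The maximum Euclidean norm over a convex body can be approximated within $O(\sqrt{m/\log m})$, which is optimal in the oracle model [BGKKLS]. For explicit polytopes, constant factors are hard [Br]. Almost-polynomial factors are hard for sections of the $\ell_1$-ball [Bh].

**Theorem 4.** Let $K\subset\mathbb R^m$ be a polytope given by $s$ inequalities, possibly as a projection. Then $\max_{v\in K}\|v\|_2$ can be approximated within $O((m\log s)^{1/4})$ in expected polynomial time. Under ETH it cannot be approximated within $m^{1/4-\varepsilon}$ in polynomial time.

Finally, coordinatewise decision rules cannot give Theorem 2. Call a policy *separable* if $y(\xi)=\sum_i y_i(\xi_i)$ for arbitrary functions $y_i$ of the individual coordinates. This includes affine policies. It also includes the policies of [TSW] with the identity embedding, for any breakpoints and any valid cuts.

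**Proposition 5.** For every even $k$ there is an instance of (S) of size polynomial in $m=k^2$, with $U=U_k$, on which $\mathrm{OPT}\le6$ and every separable policy costs at least $\sqrt m$.

### 1.4 Tools

The reductions use Sherali–Adams consistency constraints [SA], tree flows like those in the sequence form of a game [vS], and the device of encoding the rows of a witness and reading its columns, familiar from [AW]. They do not use the PCP theorem.

The algorithm uses the reformulation-linearization relaxation [SAl]. Its rounding is a linear reweighting, in the spirit of [BKS]. We also use random scenario sampling, as in [EFG], and the round-or-cut method [CFLP].

If $W=\{w\ge0:B^\top w\le f\}$ is a polytope containing $0$, then $f\ge0$. By LP duality, the instance of (S) with no first-stage variables has value

$$
\max_{\xi\in U,\ w\in W}\langle\xi,w\rangle.\tag{1}
$$

We use two standard tail bounds for a sum $X$ of independent random variables $X_i\ge0$:

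$$
\Pr[X\le\mathbb EX-t]\le\exp\Big(-\frac{t^2}{2\sum_i\mathbb EX_i^2}\Big),\tag{2}
$$

$$
\Pr[X\ge t]\le(e\,\mathbb EX/t)^t\qquad\text{if all }X_i\le1\text{ and }t\ge\mathbb EX.\tag{3}
$$

The bound (3) is at most $2^{-t}$ when $t\ge6\,\mathbb EX$. Other notation is local to each section.

## 2. Proof of Theorem 1

Fix $r\in(1,\infty)$ and $0<\varepsilon<1-1/r$.

**Proposition 6.** For every $\delta>0$ there is a deterministic reduction with the following properties. It maps a 3-CNF formula $\Phi$ on $n$ variables, with $n$ large, to inequalities defining a polytope $P\subseteq[0,1]^{N'}$ that contains $0$. A vector $w$ of $N$ coordinates is distinguished, where $N\to\infty$ with $n$, $N\le2^{\delta n}$ and $N'\le N^{1+\varepsilon}$. The running time is $N^{O(1)}$, with an absolute constant in the exponent.

- If $\Phi$ is satisfiable, then at some point of $P$ the vector $w$ is a 0/1 vector with at least $N^{1-1/r-\varepsilon}$ ones.
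- If $\Phi$ is unsatisfiable, then $\|w\|_r\le N^{5\varepsilon}$ throughout $P$.

In the construction, each coordinate $w_y$ is the total mass of a family of local distributions over assignments. If $\Phi$ is unsatisfiable, this mass must spread over many conflicting partial assignments. A code ensures that conflicting partial assignments share few coordinates $y$.

Fix $M=2^h\ge8/\varepsilon^2$.

### 2.1 A set system of constant size

**Lemma 7.** For all large $q$ and every set $Z$ with $|Z|\le2^{q^\varepsilon}$, there are sets $S_z\subseteq[q]$, $z\in Z$, each of size at least $q^{1-1/r-\varepsilon}$, with the following property. Let $\nu_1,\dots,\nu_M$ be probability distributions on $Z$ with pairwise disjoint supports, and put $\phi_j(a)=\nu_j\{z:a\in S_z\}$. Then

$$
\sum_{a\in[q]}\ \prod_{j=1}^M\phi_j(a)^{r/M}\le q^{(r+2)\varepsilon}.
$$

*Proof.* Put $\pi=q^{-1/r}$ and $\kappa=q^\varepsilon$. Include each $a$ in each $S_z$ independently with probability $\pi$. By (2), all sets have size at least $\pi q/2$, except with probability $2^\kappa e^{-\pi q/8}=o(1)$.

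For $H\subseteq Z$ and $F\subseteq[q]$, let $e(H,F)=\sum_{z\in H}|S_z\cap F|$. We claim that, with probability $1-o(1)$, all pairs satisfy

$$
e(H,F)\le3\kappa\pi|H||F|+\kappa|H|+2|F|/\varepsilon.\tag{4}
$$

Let $H,F$ be nonempty and call the right side $t$. By (3), the probability that (4) fails is at most $\kappa^{-t}\le4^{-\kappa|H|}q^{-2|F|}$. There are at most $2^{\kappa i}q^j$ pairs of sizes $(i,j)$, and $\sum_{i,j\ge1}2^{-\kappa i}q^{-j}=o(1)$. This proves the claim. Fix a set system with both properties.

Given a nonempty $F$, put $\Delta=6\kappa\pi|F|+2\kappa$ and $H=\{z:|S_z\cap F|>\Delta\}$. By (4),

$$
e(H,F)\le\tfrac12\Delta|H|+2|F|/\varepsilon\le\tfrac12e(H,F)+2|F|/\varepsilon,
$$

so $e(H,F)\le4|F|/\varepsilon$. Call $j$ *exceptional* for $F$ if $e(H\cap\operatorname{supp}\nu_j,F)>|F|/2$. The supports are disjoint, so at most $8/\varepsilon\le\varepsilon M$ indices are exceptional.

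If $j$ is not exceptional, at least half the elements of $F$ lie in no $S_z$ with $z\in H\cap\operatorname{supp}\nu_j$. The sum of $\phi_j$ over these elements is at most $\Delta$. Hence

$$
\min_{a\in F}\phi_j(a)\le2\Delta/|F|=12\kappa\pi+4\kappa/|F|\le16\kappa|F|^{-1/r}.
$$

Partition $[q]$ into at most $(1+\log_2q)^M$ classes, on each of which every function $\max(\phi_j,1/q)$ varies by a factor of at most two. On a class $F$ we have $\phi_j\le32\kappa|F|^{-1/r}$ for all nonexceptional $j$, and $\phi_j\le1$ for the others. The class therefore contributes at most

$$
|F|\,(32\kappa)^r\,|F|^{-(1-\varepsilon)}\le32^rq^{(r+1)\varepsilon}.
$$

Summing over the classes proves the lemma for large $q$. ∎

### 2.2 The polytope

**Constants.** Put $\eta=\varepsilon/M^2$ and choose an alphabet $\Sigma$ with $|\Sigma|^\eta\ge4$. For a large constant $q$, put

$$
g=\lfloor q^\varepsilon/\log_2|\Sigma|\rfloor,\qquad Z=\Sigma^g.
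$$

Choose $q$ so that Lemma 7 applies and

$$
q\ge2|\Sigma|,\qquad q^\varepsilon\ge4^{rh+M(h+2)},\qquad(\log_2q)/g\le\delta/2.\tag{5}
$$

The sets $S_z$ do not depend on $\Phi$ and are hard-wired into the reduction.

**Encoding.** Arrange the variables of $\Phi$ in $g$ rows of length $\ell=\lceil n/g\rceil$, padding if necessary. Put $N=q^\ell\le2^{\delta n}$.

Greedily choose a code $E:\{0,1\}^\ell\to\Sigma^\ell$ in which any two codewords agree in at most $\eta\ell$ positions. This is possible because each chosen word excludes at most $2^\ell|\Sigma|^{(1-\eta)\ell}\le2^{-\ell}|\Sigma|^\ell$ words. Encoding each row of an assignment gives an array whose $\ell$ columns lie in $Z$.

Let $\mathcal A$ be the set of partial assignments $\alpha$ that assign at most $h+2$ entire rows. Write $|\alpha|$ for the number of assigned rows and $\alpha_i$ for the value of row $i$. For large $n$,

$$
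|\mathcal A|\le(1+g2^\ell)^{h+2}\le4^{(h+2)\ell}.
$$

The values of column $b$ that are compatible with $\alpha$ form the set

$$
Z_b(\alpha)=\{z\in Z:\ z_i=E(\alpha_i)_b\text{ for every row }i\text{ assigned by }\alpha\}.
$$

**Variables and constraints.** For $\alpha\in\mathcal A$ and words $y$ over $[q]$ of length at most $\ell$, take variables $\mu(\alpha,y)\in[0,1]$. For $|y|=b-1<\ell$ and $z\in Z_b(\alpha)$, take variables $\nu(\alpha,y,z)\in[0,1]$, and impose

$$
\mu(\alpha,y)=\sum_{z\in Z_b(\alpha)}\nu(\alpha,y,z),\qquad
\mu(\alpha,ya)=\sum_{z\in Z_b(\alpha):\,a\in S_z}\nu(\alpha,y,z)\quad(a\in[q]).\tag{6}
$$

For $|y|=\ell$, impose

$$
\mu(\alpha,y)=\sum_{\sigma\in\{0,1\}^\ell}\mu(\alpha\cup\{i\mapsto\sigma\},y)
\quad\text{if }|\alpha|<h+2\text{ and row }i\text{ is unassigned},\tag{7}
$$

$$
\mu(\alpha,y)=0\quad\text{if }\alpha\text{ falsifies a clause}.\tag{8}
$$

These constraints define $P$. The distinguished coordinates are $w_y=\mu(\varnothing,y)$ for $y\in[q]^\ell$. For large $n$, the number of variables is at most $(2+|Z|)|\mathcal A|N\le N^{1+\varepsilon}$. The construction takes time $N^{O(1)}$.

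### 2.3 Proof of Proposition 6

Suppose $x$ satisfies $\Phi$, and let $z^1,\dots,z^\ell$ be the columns of its encoding. Set $\mu(\alpha,y)=1$ if $x$ extends $\alpha$ and $y_b\in S_{z^b}$ for all $b\le|y|$. Otherwise set it to $0$. Set $\nu(\alpha,y,z)=\mu(\alpha,y)\,\mathbf 1[z=z^{|y|+1}]$. Then (6)–(8) hold, and $w$ is the indicator of $S_{z^1}\times\dots\times S_{z^\ell}$. This proves the first assertion.

Now suppose $\Phi$ is unsatisfiable, and fix a point of $P$. Two partial assignments *conflict* if they give different values to some row.

**Step 1: splitting the mass.** Fix $y\in[q]^\ell$ and abbreviate $\mu(\alpha,y)$ to $\mu(\alpha)$. Suppose $|\alpha|\le h-1$ and $\mu(\alpha)>0$. We claim that $\alpha$ has two conflicting one-row extensions, each of mass at least $\mu(\alpha)/(3\cdot2^\ell)$.

For each unassigned row $i$, choose $\sigma_i$ maximizing $\mu(\alpha\cup\{i\mapsto\sigma_i\})$. By (7), this mass is at least $2^{-\ell}\mu(\alpha)$. Together with $\alpha$, the values $\sigma_i$ form a full assignment, which falsifies some clause. Let $I$ be the set of unassigned rows meeting that clause. Then $|I|\le3$, and $I\ne\varnothing$ by (8).

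By (7), the masses of the extensions of $\alpha$ to $I$ form a measure of total mass $\mu(\alpha)$. Its marginals are the masses of the one-row extensions. By (8), it vanishes at $(\sigma_i)_{i\in I}$. So for some $i\in I$, the values other than $\sigma_i$ carry mass at least $\mu(\alpha)/3$. The heaviest of these values, together with $\sigma_i$, proves the claim.

Apply the claim recursively to depth $h$, starting from $\varnothing$. If $w_y>0$, we obtain pairwise conflicting $\alpha^1,\dots,\alpha^M$ with $\mu(\alpha^j,y)\ge4^{-h\ell}w_y$ for all $j$. Consequently

$$
\|w\|_r^r\le4^{rh\ell}\sum_{(\alpha^1,\dots,\alpha^M)}\ \sum_{y\in[q]^\ell}\ \prod_{j=1}^M\mu(\alpha^j,y)^{r/M},\tag{9}
$$

where the outer sum runs over all pairwise conflicting tuples.

**Step 2: bounding one tuple.** Fix such a tuple and put

$$
\Psi_b=\sum_{y\in[q]^b}\ \prod_j\mu(\alpha^j,y)^{r/M},\qquad\text{so that }\Psi_0\le1.
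$$

Each pair in the tuple differs on some row, and the two encodings of that row agree in at most $\eta\ell$ columns. So for all but $\varepsilon\ell$ columns $b$, the sets $Z_b(\alpha^1),\dots,Z_b(\alpha^M)$ are pairwise disjoint.

Take $y\in[q]^{b-1}$. If some $\mu(\alpha^j,y)$ is zero, the words $ya$ contribute nothing to $\Psi_b$. Otherwise, by (6), $\nu_j=\nu(\alpha^j,y,\cdot)/\mu(\alpha^j,y)$ is a probability distribution on $Z_b(\alpha^j)$, and

$$
\mu(\alpha^j,ya)=\mu(\alpha^j,y)\,\phi_j(a)
$$

in the notation of Lemma 7. Thus $\Psi_b\le q^{(r+2)\varepsilon}\Psi_{b-1}$ at every column where the sets are disjoint. At the other columns, $\Psi_b\le q\Psi_{b-1}$ because $\phi_j\le1$. Hence $\Psi_\ell\le N^{(r+3)\varepsilon}$.

By (5), $4^{rh\ell}|\mathcal A|^M\le N^\varepsilon$. So (9) gives $\|w\|_r^r\le N^{(r+4)\varepsilon}\le N^{5r\varepsilon}$. ∎

### 2.4 Conclusion

Write the points of $P$ as $(w,u)$.

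For **(a)**, take $r=2$ and define

$$
U=\{(w,u,0):(w,u)\in P\},\qquad W=\{(w,0,u):(w,u)\in P\}.
$$

These polytopes lie in dimension $m\le2N^{1+\varepsilon}$. The value (1) equals $\max_P\|w\|_2^2$. It is at least $N^{1/2-\varepsilon}$ if $\Phi$ is satisfiable, and at most $N^{10\varepsilon}$ otherwise.

For **(b)**, take $r=p/(p-1)$, $m=N'$ and $W=\{(w,u/m):(w,u)\in P\}$. The value (1) is the largest $\ell_r$-norm on $W$. It is at least $N^{(1-1/r-\varepsilon)/r}$ if $\Phi$ is satisfiable, and at most $N^{5\varepsilon}+1$ otherwise. Note that $(1-1/r)/r=(p-1)/p^2$.

In both cases the gap has the claimed exponent, up to $O(\varepsilon)$. A polynomial-time algorithm with a smaller ratio would decide 3SAT in time $N^C\le2^{C\delta n}$, with $C$ independent of $\delta$. Since $\delta$ is arbitrary, this contradicts ETH. Rescaling $\varepsilon$ proves Theorem 1. ∎

Case (b) with $p=2$ also proves the lower bound of Theorem 4. Under randomized ETH, these lower bounds extend to randomized algorithms.

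## 3. The algorithms

Irrational parameters in this section may be replaced by rational approximations, which affects only constants.

### 3.1 A reweighting lemma

Write a nonempty polytope as $K=\{v:\exists z,\ (1,v,z)\in C\}$, where

$$
C=\{\zeta=(\zeta_0,v,z):\ \langle a_l,\zeta\rangle\ge0,\ l=0,\dots,s\}
$$

and the inequality with $l=0$ is $\zeta_0\ge0$. Every $\zeta\in C$ has $v\in\zeta_0K$. When $\zeta_0=0$, this holds because $K$ is bounded.

Consider the following linear program over symmetric matrices $Y$:

$$
\max\ \operatorname{tr}V\quad\text{subject to}\quad
Y=\begin{pmatrix}1&\bar v^\top&*\\ \bar v&V&*\\ *&*&*\end{pmatrix},\qquad a_l^\top Ya_{l'}\ge0\quad\forall l,l'.\tag{10}
$$

Rank-one solutions show that its value is at least $\max_K\|v\|_2^2$.

**Lemma 8.** From any feasible $Y$ one can compute points $v^0=\bar v,v^1,\dots,v^s\in K$ such that, for all $g\in\mathbb R^m$,

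$$
\langle g,v^l\rangle\ge-1\ \text{ for all }l\quad\Longrightarrow\quad\bar v+Vg\in(1+\langle g,\bar v\rangle)K.
$$

*Proof.* The constraints say that $Ya_l\in C$. So $Ya_l=(\sigma_l,\sigma_lv^l,*)$ for some $\sigma_l\ge0$ and $v^l\in K$. For $\hat g=(1,g,0)$, symmetry gives

$$
\langle a_l,Y\hat g\rangle=\sigma_l(1+\langle g,v^l\rangle)\ge0.
$$

Hence $Y\hat g=(1+\langle g,\bar v\rangle,\ \bar v+Vg,\ *)$ lies in $C$. ∎

Either some $v^l$ is long and is itself a good solution, or all are short and a fairly large random $g$ satisfies the hypothesis.

### 3.2 The algorithm of Theorem 4

Let $Y$ be feasible with $J=\operatorname{tr}V>0$. Put $L=\ln(48(s+1))$ and $\tau=J/\sqrt{mL}$. If some $\|v^l\|_2^2\ge\tau$, output that point.

Otherwise let $g=\sigma/\sqrt{8\tau L}$, with $\sigma$ uniform in $\{\pm1\}^m$. By Hoeffding's inequality, $|\langle g,v^l\rangle|\le1/2$ for all $l$, except with probability $2(s+1)e^{-L}=1/24$.

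We have $\mathbb E\|V\sigma\|_2^2=\|V\|_F^2\ge J^2/m$ and $\mathbb E\|V\sigma\|_2^4\le3\|V\|_F^4$. By the Paley–Zygmund inequality, with probability at least $1/12$,

$$
\|Vg\|_2^2\ge\frac{J^2}{16m\tau L}=\frac{\tau}{16}.
$$

Both events hold with probability at least $1/24$, and we repeat until they do. By Lemma 8, the points $v^\pm=(\bar v\pm Vg)/(1\pm\langle g,\bar v\rangle)$ then lie in $K$. Since $Vg$ is a convex combination of $v^+$ and $-v^-$, one of them has squared norm at least $\tau/16$.

This argument applies to every feasible $Y$ with $J>0$, so (10) is bounded. Applied to an optimal $Y$, it gives the ratio $4(mL)^{1/4}$. ∎

### 3.3 Bilinear programs with one packing side

**Proposition 9.** Let $U$ be a packing polytope and $W\subset\mathbb R^m_+$ a nonempty polytope, possibly given as a projection. Suppose they have $O(s)$ inequalities in total. Put $\beta=\max_{U\times W}\langle u,w\rangle$. In expected polynomial time one can find a pair of value at least $\beta/\alpha$, for an explicit $\alpha=O(m^{1/3}\log^2s)$.

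*Proof.* Assume $m\ge2$ and $W\ne\{0\}$, as the other cases are trivial. Write $h_W(u)=\max_{w\in W}\langle u,w\rangle$, and define $h_K$ likewise.

**Normalization.** Let $U=\{u\ge0:Ru\le\mathbf 1\}$. Rescale each $u_i$, and inversely $w_i$, so that every column of $R$ has largest entry $1$. Then $e_i\in U\subseteq[0,1]^m$. Rescale $W$ so that the largest coordinate of any of its points is $1$. Then $\beta\ge1$.

Let $\Theta=\{2^j/(2m):j=0,\dots,\lfloor2\log_2(2m)\rfloor\}$. For $\theta\in\Theta$, define

$$
K_\theta=\{v\in U:\ \theta v\le w\text{ for some }w\in W\}.
$$

Take an optimal pair $(u^*,w^*)$. The coordinates with $u_i^*w_i^*\ge1/(2m)$ contribute at least $\beta/2$. On each of them, $w_i^*/u_i^*\in[\theta,2\theta)$ for some $\theta\in\Theta$. Restricting $u^*$ to the best of these classes gives a point $v\in K_\theta$ with $\theta\|v\|_2^2\ge\beta/(4|\Theta|)$.

Solve (10) for every $K_\theta$, including $0\le v\le\mathbf 1$ among its inequalities. Choose the $\theta$ whose optimal value $J$ maximizes $\theta J$, and write $K=K_\theta$. Then

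$$
\theta J\ge\frac{\beta}{4|\Theta|},\qquad 0\le V_{ij}\le\bar v_i\le1,\qquad\frac1{8m|\Theta|}\le J\le m.\tag{11}
$$

Also $h_W(u)\ge\theta h_K(u)$ for all $u\ge0$.

Let $L=\lceil C_1\log s\rceil$ for a large absolute constant $C_1$, and put $\tau=J/(m^{1/3}L)$. By (11), it suffices to find $u\in U$ with $h_W(u)\ge\theta\tau/16$. This gives $\alpha=64|\Theta|Lm^{1/3}$.

If some point from Lemma 8 has $\|v^l\|_2^2\ge\tau$, take $u=v^l$. From now on assume that $\|v^l\|_2^2<\tau$ for all $l$.

**Sampling a scenario.** Put

$$
\pi=\frac J{2m},\qquad I=\{i:\bar v_i\ge\pi\},\qquad\rho=\frac{m^{2/3}}J,\qquad\gamma=\frac J{16m^{1/3}}.
$$

By (11), $\pi\le1/2$ and $\sum_{i\in I}V_{ii}\ge J/2$. Let $\chi$ be the indicator of a random subset of $I$ that contains each element independently with probability $\pi$. Put $g=\rho(\chi-\pi\mathbf 1_I)$. We consider three events.

1. *$\chi/L\in U$.* Each entry of $R\chi$ is a sum of independent $[0,1]$ variables. Its mean is at most $1$, since $\pi\mathbf 1_I\le\bar v\in U$. By (3), this event fails with probability $O(s2^{-L})$.

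2. *$\langle g,v^l\rangle\ge-1$ for all $l$.* Apply (2) to $X_i=\rho\chi_iv_i^l$. We have $\sum_i\mathbb EX_i^2\le\rho^2\pi\tau=1/(2L)$. So this event fails with probability $O(se^{-L})$.

3. *$X:=\langle\chi,\bar v+Vg\rangle-\gamma(1+\langle g,\bar v\rangle)>0$.* By independence,
$$
\mathbb EX\ge\rho\pi(1-\pi)\sum_{i\in I}V_{ii}-\gamma\ge\frac J{8m^{1/3}}-\gamma=\gamma.
$$
By (11), $\gamma\ge m^{-O(1)}$ and $X\le m^{O(1)}$ always, with exponents independent of $C_1$. So this event has probability at least $m^{-O(1)}$.

For large $C_1$, all three events hold together with probability at least $m^{-O(1)}$. When they do, $1+\langle g,\bar v\rangle\ge0$, and Lemma 8 gives

$$
\gamma(1+\langle g,\bar v\rangle)<\langle\chi,\bar v+Vg\rangle\le h_K(\chi)\,(1+\langle g,\bar v\rangle).
$$

Therefore $h_K(\chi)>\gamma$. The point $u=\chi/L\in U$ then has $h_W(u)\ge\theta\gamma/L=\theta\tau/16$. This outcome can be checked by linear programming, so we sample until it occurs. ∎

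### 3.4 Proof of Theorem 2

Write the two-stage constraints of (M) as $A_0x+A_1y\ge D\xi+d$, and let $\Lambda=\{\lambda\ge0:A_1^\top\lambda=0\}$. By Farkas' lemma, the feasible first-stage decisions form the set

$$
\mathcal X=\{x:\ \lambda^\top(A_0x-d)\ge\lambda^\top D\xi\quad\forall\lambda\in\Lambda,\ \xi\in U\}.\tag{12}
$$

For $x\in\mathcal X$, the recourse is found by solving one LP after $\xi$ is observed. Since $d\ge0$,

$$
\lambda^\top(A_0(\alpha x)-d)\ge\alpha\,\lambda^\top(A_0x-d)\qquad(\alpha\ge1,\ \lambda\in\Lambda).\tag{13}
$$

So $\mathcal X$ is closed under scaling up. As OPT is finite, it is nonnegative.

**Case (a).** Delete the coordinates that vanish on $U$, and fix a strictly positive $\xi^0\in U$. Given $x$, the following test either finds a violated inequality of (12) or *accepts*, in which case $\alpha x\in\mathcal X$.

First check whether $x$ has a recourse for $\xi^0$. If it has none, Farkas' lemma supplies a violated inequality. Otherwise,

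$$
\lambda^\top(A_0x-d)\ge\langle D^\top\lambda,\xi^0\rangle\ge0\qquad\forall\lambda\in\Lambda.\tag{14}
$$

Hence

$$
W=\{D^\top\lambda:\ \lambda\in\Lambda,\ \lambda^\top(A_0x-d)\le1\}
$$

is a polytope in $\mathbb R^m_+$ containing $0$. Apply Proposition 9 to $U$ and $W$. A pair of value greater than $1$ gives a violated inequality.

Otherwise $\beta\le\alpha$, and we accept. In this case $\lambda^\top D\xi\le\alpha\,\lambda^\top(A_0x-d)$ for all $\lambda\in\Lambda$ and $\xi\in U$. This follows by rescaling $\lambda$ when the right side is positive, and from (14) when it is zero. By (13), $\alpha x\in\mathcal X$.

In (12) it suffices to use vertices of $U$ and extreme rays of $\Lambda$, so $\mathcal X$ is defined by inequalities of polynomial bit length. The ellipsoid method decides nonemptiness of such a polyhedron, and finds a point if one exists, in oracle-polynomial time [GLS, Section 6.4].

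Run it on $\mathcal X\cap\{x:c^\top x\le b\}$. Answer each query with the objective inequality if that is violated, and with the test otherwise. Stop at the first acceptance. Until then all answers are valid separating inequalities, and any point of $\mathcal X$ is accepted. So whenever $b\ge\mathrm{OPT}$, we obtain an accepted $x$ with $c^\top x\le b$.

OPT has polynomial bit length. Trying $b=0$ and polynomially many powers of two therefore gives a feasible decision $\alpha x$ of cost at most $2\alpha\,\mathrm{OPT}$.

**Case (b).** The first-stage decision is $(x,t)$, where $t$ bounds $f^\top y$. After the first check, $x\ge0$ and $t\ge0$, and the polytope above is

$$
W=\{w\ge0:\ \exists\sigma\ge0,\ B^\top w\le\sigma f,\ \langle w,Ax\rangle+\sigma t\le1\}.
$$

Columns with $f_j=0$ force some coordinates of $w$ to vanish, and we delete these coordinates. Eliminating $\sigma$ leaves

$$
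\langle w,Ax\rangle\le1,\qquad\langle w,Ax\rangle+t(B^\top w)_j/f_j\le1\quad(f_j>0).
$$

Thus $W$ is a packing polytope. Apply Proposition 9 with the two sides exchanged, and continue as in (a).

**Case (c).** Let $U'=\operatorname{conv}\bigcup_k\gamma_kU_k\subseteq U$. The $k$-th largest entry of any $u\in U$ is at most $\gamma_k$. The $k$-th largest entry of any $w\ge0$ is at most $h_{U_k}(w)/k$. Therefore

$$
h_U(w)\le\sum_k\frac{\gamma_kh_{U_k}(w)}k\le(1+\ln m)\,h_{U'}(w).
$$

Solve the problem for $U'$ as in (a), applying Proposition 9 to each $\gamma_kU_k$. By (12) and (13), scaling the result by $1+\ln m$ makes it feasible for $U$. Lower estimates of the $\gamma_k$ within a constant factor lose only that factor.

**Several stages.** Let block $t$ have size $m_t$. For each nonempty block, consider the two-stage problem whose scenarios are the points of $U$ supported on that block. Its first-stage decisions are $x_0,\dots,x_{t-1}$.

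Its value is at most OPT, by restricting a feasible policy. Its value is also nonnegative. Otherwise the scenario $\xi=0$ would give a fixed vector with $\sum_jA_jx_j\ge0$ and $c^\top x_0<0$, making (M) unbounded.

Solve each of these problems by (a), and add the resulting policies. The sum is nonanticipative. It is feasible because $U$ is down-closed and $d\ge0$. Its cost is at most $O(\log^2s)\sum_tm_t^{1/3}\,\mathrm{OPT}$, and $\sum_tm_t^{1/3}\le T^{2/3}m^{1/3}$. ∎

## 4. Proof of Theorem 3

Fix a large integer $g$. Let $\Phi$ be a 3-CNF formula with $O(n^3)$ clauses on $n$ variables, padded so that $g^2$ divides $n$. Arrange the variables in $g$ rows of length $\ell=n/g$. Put

$$
G=2^{n/g^2},\quad m=G^3,\quad k=G^2,\quad Q=16G^7,\quad Z=[Q]^g,\quad\tau=\ell+4.
$$

Choose a uniformly random map $E:\{0,1\}^\ell\to[Q]^G$, and let $\Gamma_\sigma=\{(b,E(\sigma)_b):b\in[G]\}$. For each $z\in Z$, independently, let $S_z\subset[G]^2$ be the graph of a uniformly random function $[G]\to[G]$.

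**Lemma 10.** For large $n$, both of the following hold with probability at least $0.9$.

1. For every $F\subseteq[G]^2$, fewer than $G^2$ elements $z$ satisfy $|S_z\cap F|\ge6|F|/G+\log_2(4|Z|)$.
2. For every $X\subseteq[G]\times[Q]$ with $|X|\le m$, there is a map $\operatorname{dec}:X\to\{0,1\}^\ell$ such that, for each $\sigma$, at most $\tau$ points of $\Gamma_\sigma\cap X$ are mapped to values other than $\sigma$.

*Proof.* For part 1, fix $F$. By (3), each $z$ reaches the threshold with probability at most $1/(4|Z|)$, independently of the others. The total failure probability is therefore at most

$$
2^{G^2}|Z|^{G^2}(4|Z|)^{-G^2}=2^{-G^2}.
$$

For part 2, we first show that the following holds with probability at least $14/15$.

> Every nonempty set $H$ of at most $m+1$ row values has a member $\sigma$ such that at most $\tau$ points of $\Gamma_\sigma$ lie in the graphs of other members.

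Fix an order on a set $H$ of size $j$. Call $(\sigma,b)$ a *repeat* if $E(\sigma)_b=E(\sigma')_b$ for an earlier $\sigma'\in H$. A point shared by $t\ge2$ graphs gives $t-1\ge t/2$ repeats. So a violating set has at least $i=\lceil\tau j/2\rceil$ repeats. This has probability at most

$$
(jG)^i(j/Q)^i\le4^{-i}\le2^{-\tau j}.
$$

A union bound gives a failure probability of at most $\sum_{j\ge1}2^{\ell j-\tau j}=1/15$.

Now assume this property. Given $X$, let $H=\{\sigma:|\Gamma_\sigma\cap X|>\tau\}$. By repeatedly removing a member, any subset of $H$ of size at most $m+1$ can be ordered so that each graph shares at most $\tau$ points with later graphs. Each member then has a point of $X$ that lies in no later graph, and these points are distinct. Since $|X|\le m$, it follows that $|H|\le m$.

Order all of $H$ in this way. Map each point of $X$ to the last member of $H$ whose graph contains it, and arbitrarily if there is none. The required bound holds for $\sigma\in H$ by the ordering, and for $\sigma\notin H$ by the definition of $H$. ∎

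**The polytope.** For a clause $C$, let $I_C$ be the set of at most three rows that it meets. The variables of the polytope $P$ are the following nonnegative quantities.

- For each row $i$, a measure $\mu_i$ on $\{0,1\}^\ell$ of mass at most $1$.
- For each $b\in[G]$, a measure $\nu_b$ on $Z$ of mass at most $1$.
- For each $b$ and $C$, a measure $\pi_{b,C}$ on the tuples $(z,(\sigma_i)_{i\in I_C})$ such that $(\sigma_i)$ satisfies $C$ and $z_i=E(\sigma_i)_b$ for all $i\in I_C$. Its marginals are required to be $\nu_b$ and the measures $\mu_i$, $i\in I_C$.
- The $m$ coordinates $w_{b,a}=\nu_b\{z:a\in S_z\}$, for $b\in[G]$ and $a\in[G]^2$.

This polytope contains $0$. It can be constructed in time $2^{O(n/g)}$, with an absolute constant in the exponent. Put

$$
\beta=\max_P\ \max_{\xi\in U_k}\langle\xi,w\rangle.
$$

**Satisfiable formulas.** Take point masses at the rows of a satisfying assignment and at the columns of its encoding. Then $w$ is a 0/1 vector with $G^2$ ones, so $\beta=G^2$.

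**Unsatisfiable formulas.** Assume the conclusions of Lemma 10. Fix a point of $P$ and a set $F=\bigcup_b\{b\}\times F_b$ of $k$ coordinates. Let $L_b$ be the set of $z$ that reach the threshold of part 1 for $F_b$. Then

$$
w(F)=\sum_b\sum_z\nu_b(z)\,|S_z\cap F_b|\le6G+G\log_2(4|Z|)+G\sum_b\nu_b(L_b).\tag{15}
$$

For each row $i$, the set $X_i=\{(b,z_i):b\in[G],\ z\in L_b\}$ has at most $m$ points. Let $\operatorname{dec}_i$ be the map from part 2. Call $(b,\sigma)$ *$i$-wrong* if $(b,E(\sigma)_b)$ lies in $X_i$ and $\operatorname{dec}_i$ maps it to a value other than $\sigma$. For fixed $i$ and $\sigma$, this happens for at most $\tau$ values of $b$.

Let $z\in L_b$. The assignment with rows $\operatorname{dec}_i(b,z_i)$ falsifies some clause $C$. So every tuple in the domain of $\pi_{b,C}$ with first entry $z$ has a row $i\in I_C$ for which $(b,\sigma_i)$ is $i$-wrong. The marginal constraints give

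$$
\nu_b(L_b)\le\sum_C\sum_{i\in I_C}\mu_i\{\sigma:(b,\sigma)\text{ is }i\text{-wrong}\}.
$$

Summing over $b$ gives $\sum_b\nu_b(L_b)=O(n^3\tau)=O(n^4)$. By (15), $\beta=O(n^4G)$.

The gap between the two cases is $\Omega(G/n^4)$. Since $n=(g^2/3)\log_2m$, this exceeds $m^{1/3}/\log^5m$ for large $n$.

**Robust problems of value $\beta$.** For cases (a) and (c), write $P=\{v\ge0:B^\top v\le f\}$, with $w$ as the first $m$ coordinates. Take $U=U_k$ and minimize a first-stage variable $t$ subject to

$$
By\ge(\xi,0),\qquad y\ge0,\qquad t-f^\top y\ge0.
$$

This is an instance of (M). By LP duality its value is $\beta$.

For case (b), let $U$ be the projection of $P$ onto $w$. Take $B=[\,I\ \ \mathbf 1\,]$ and $f=(\mathbf 1,k)$. Then $W=U_k$ in (1), so the value is again $\beta$.

A polynomial-time algorithm with ratio $m^{1/3}/\log^5m$ would thus decide 3SAT with bounded error in time $2^{O(n/g)}$, for every fixed $g$. This contradicts randomized ETH. ∎

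## 5. Proof of Proposition 5

Index the coordinates by $(b,a)\in[k]^2$, and call $b$ the row. A *transversal* is a 0/1 vector with exactly one $1$ in each row. Every transversal lies in $U_k$. Let $\Omega$ be the set of $w\ge0$ whose row sums all equal $1$.

**The instance.** Suppose $w\in\Omega$ has $w(F)\ge3$ for a set $F$ of $k/2$ coordinates. Write $F_b$ for the part of $F$ in row $b$. A uniformly random transversal $\xi$ avoids $F$ with probability at least $1/2$. Conditioned on this, the mean of $\langle\xi,w\rangle$ is

$$
\sum_b\frac{1-w(F_b)}{k-|F_b|}\le\sum_b\Big(\frac{1-w(F_b)}k+\frac{2|F_b|}{k^2}\Big)\le1-\frac2k.
$$

By Markov's inequality, $\langle\xi,w\rangle<1-1/k$ with unconditional probability at least $1/(2k)$.

Halfspaces in $\mathbb R^m$ have VC-dimension $m+1$. By the $\varepsilon$-net theorem [HW], some family $\mathcal T$ of $O(mk\log m)$ transversals meets every halfspace of probability at least $1/(2k)$. Define

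$$
W=\operatorname{conv}\Big(\{0\}\cup\{w\in\Omega:\ \langle\xi,w\rangle\ge1-1/k\ \ \forall\xi\in\mathcal T\}\Big).
$$

Homogenizing by the first row sum describes $W$ as $\{w\ge0:B^\top w\le f\}$ with polynomially many inequalities. For every $w\in W$, any $k/2$ coordinates sum to less than $3$. By (1), $\mathrm{OPT}\le6$.

**Separable policies.** On the transversal with ones at $(b,a_b)$, a separable policy has the form $\sum_by_b(a_b)$. It is nonnegative on all transversals, so we may shift constants between the terms to make every $y_b(a)\ge0$.

Let $\kappa_b$ be the coordinatewise minimum over $a$ of $By_b(a)-e_{ba}$. Feasibility on all transversals gives $\sum_b\kappa_b\ge0$.

Let $w^{ba}$ agree with $e_{ba}$ in row $b$ and have entries $1/k$ in all other rows. Then $w^{ba}\in W$, and so

$$
f^\top y_b(a)\ge\langle w^{ba},By_b(a)\rangle\ge1+\langle w^{ba},\kappa_b\rangle.
$$

The average of $w^{ba}$ over $a$ is $\mathbf 1/k$. Averaging over $a$ and summing over $b$ shows that the policy costs at least $k$ on an average transversal. ∎

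## 6. Scope of the results

The lower bounds assume ETH or its randomized version. I do not know whether $\mathrm P\ne\mathrm{NP}$ suffices.

Theorem 1 holds in the standard form (S). Together with the upper bounds of [TWS], it settles the exponents for general polytopes and $\ell_p$-balls for any number of stages.

Theorem 3 uses either additional constraints with certain right-hand sides, as (M) allows, or an uncertainty set given as a projection. It does not settle the exponent for budget sets when every row is counted in $m$.

For packing uncertainty and $s=\mathrm{poly}(m)$, Theorem 2 improves on $\sqrt m$ whenever $T\le m^{1/4-\varepsilon}$, and its exponent is optimal when $T=m^{o(1)}$. The optimal exponent for polynomially many stages remains open.
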